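\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmps}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\ETHH}{ETHH}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\infl}{inf}
\DeclareMathOperator{\triv}{triv}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\K}{\mathrm{K}}
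\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Coef}{\mathsf{Coef}}
\newcommand{\Catp}{\mathsf{Cat}^{\mathrm{perf}}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Fin}{\mathrm{fin}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\m}[1]{\underline{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\NP}{N_G^{\Pi}}
\newcommand{\rot}{\int_{S^1_{\mathrm{rot}}}}

\title[Morita invariance and genuine Dennis traces]{Morita invariance and genuine Dennis traces for twisted topological Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

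\begin{document}

\begin{abstract}
Adamyk, Gerhardt, Hess, Klang, and Kong showed that $C_n$-twisted topological Hochschild homology is Morita invariant and receives a trace from the fixed points of equivariant algebraic $K$-theory. In this paper, we determine how much equivariance these two results support. We show that twisted topological Hochschild homology is Morita invariant and localizing at every finite subgroup of the circle. Its restriction to $C_m$ depends only on the underlying category of perfect modules, with its group action, exactly when $m$ is prime to $n$. We then prove their conjecture that the twisted Dennis trace comes from a map of genuine $C_n$-spectra $\K_{C_n}(R)\to\rot R$. More generally, for any finite group $G$ we construct an essentially unique trace from $\K_G(R)$ to the norm $N_G^{G\times S^1}R$ that is genuine at all finite subgroups meeting $G$ trivially. Finally, we show that this family cannot be enlarged, even for commutative $R$, and we find exactly which multiples of the trace lift at each remaining finite subgroup.
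\end{abstract}

\maketitle

\section{Introduction}

Trace methods study the algebraic $K$-theory of a ring spectrum $R$ by comparing it with topological Hochschild homology. Two properties of $\THH$ make the comparison work. The first is Morita invariance, which says that $\THH(R)$ depends only on the category $\Perf(R)$ of perfect modules. This is what produces the Dennis trace
\[
\K(R)\to\THH(R).
\]
The second is equivariance. The Dennis trace lifts to the fixed points of every finite subgroup of the circle, and these lifts lead to topological cyclic homology \cite{BHM}.

Both ends of the trace have equivariant counterparts. If a finite group $G$ acts on $R$, then equivariant algebraic $K$-theory $\K_G(R)$ is a genuine $G$-spectrum whose $H$-fixed points are the $K$-theory of $\Perf(R)^{hH}$, the category of perfect modules with a semilinear $H$-action \cite{Mer,MalM,BGS}. For a $C_n$-ring spectrum $R$, twisted topological Hochschild homology $\THH_{C_n}(R)$ is the norm $N_{C_n}^{S^1}R$ of \cite{ABGHLM}. Adamyk, Gerhardt, Hess, Klang, and Kong proved that $\THH_{C_n}$, regarded as a $C_n$-spectrum, is Morita invariant \cite[Theorem 4.2.4]{AGHKK}. They also constructed a twisted Dennis trace
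\[
\K_{C_n}(R)^{C_n}\to\THH_{C_n}(R)
\]
and lifted it to the $C_{p^k}$-fixed points for primes $p$ not dividing $n$. They conjectured that this trace comes from a $C_n$-equivariant map $\K_{C_n}(R)\to\rot R$ to Horev's equivariant factorization homology of the rotating circle \cite[Conjecture 6.2.2]{AGHKK}. As a route to the conjecture, they proposed a $(C_n\times S^1)$-equivariant trace with target $N_{C_n}^{C_n\times S^1}R$.

The closest later work is that of Chan, Gerhardt, and Klang \cite{CGK}. They constructed the norm $\ETHH(R)=N_G^{G\times S^1}R$, proved Morita invariance and additivity for it, and recovered twisted $\THH$ as its geometric fixed points for a diagonal subgroup. They give a version of the conjecture in which the trace is a map of spectra with $G$-action. They also raise the question of a map of genuine $G$-spectra $\K_G(R)\to\ETHH(R)$ and show that their method does not produce one. Hilman and Ramzi \cite{HR} constructed a genuine, normed trace for $G$-stable categories. For a ring spectrum its source is built from genuine modules and differs from $\K_G(R)$, and its target is expected to be the restriction of $\ETHH(R)$ to $G$, where no rotation occurs (see \cite{CGKW}). Sun \cite{Sun} placed twisted $\THH$ in a framework of twisted shadows and refined the degree zero trace for Green functors to a map of Mackey functors.

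In this paper we find the exact range of equivariance for both Morita invariance and the trace. Our first result strengthens the Morita invariance of twisted $\THH$ in two ways: the conclusion respects the circle action, and at subgroups of order prime to $n$ a much weaker hypothesis suffices. The following combines Theorem \ref{thm:morita} with Corollaries \ref{cor:rings} and \ref{cor:moritasharp}, which apply to $\ETHH$ as well.

\begin{introthm}\label{thmA}
Let $R$ and $S$ be $C_n$-ring spectra.
\begin{enumerate}
\item If $R$ and $S$ are Morita equivalent, then $\THH_{C_n}(R)$ and $\THH_{C_n}(S)$ are connected by $S^1$-maps that are genuine $C_m$-equivalences for every $m$. In the same sense, $\THH_{C_n}$ takes exact sequences to cofiber sequences.
\item If $\Perf(R)$ and $\Perf(S)$ are merely equivalent as $\infty$-categories with $C_n$-action, then $\THH_{C_n}(R)$ and $\THH_{C_n}(S)$ are connected by $S^1$-maps that are genuine $C_m$-equivalences for every $m$ prime to $n$. This fails for every other $m$.
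\end{enumerate}
\end{introthm}

The weaker hypothesis matters because $\K_G(R)$ also depends only on $\Perf(R)$ with its action. Once the two theories have the same input, they can be compared by universal properties. In this way we prove the conjecture of \cite{AGHKK} for genuine spectra, with no hypothesis on $R$ or $n$. The following is proven as Corollary \ref{cor:conj}.

\begin{introthm}\label{thmB}
For every $C_n$-ring spectrum $R$ there is a natural map of genuine $C_n$-spectra
\[
\K_{C_n}(R)\to\rot R
\]
such that, for each $d$ dividing $n$, the composite
\[
\K_{C_n}(R)^{C_d}\to\Big(\rot R\Big)^{C_d}\to\Phi^{C_d}\rot R\simeq\THH_{C_d}(R)
\]
is the twisted Dennis trace.
\end{introthm}

The $(G\times S^1)$-equivariant trace proposed in \cite{AGHKK} does not exist in general, and we can say precisely how much of it does. For a finite subgroup $\Gamma\subset G\times S^1$, let $\delta(\Gamma)$ be the greatest common divisor of the indices of those subgroups of $\Gamma$ that meet $G$ trivially. It equals $1$ exactly when $\Gamma\cap G=e$. The following combines Theorems \ref{thm:trace} and \ref{thm:sharp} with Propositions \ref{prop:cyc} and \ref{prop:comm}.

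\begin{introthm}\label{thmC}
Let $G$ be a finite group, and let $S^1$ act trivially on $\K_G(R)$.
\begin{enumerate}
\item Let $\cF$ be the family of finite subgroups of $G\times S^1$ that meet $G$ trivially. The Dennis trace refines to a natural map of genuine $(G\times S^1)$-spectra
\[
\K_G(R)\to F(E\cF_+,\ETHH(R))
\]
that commutes with the cyclotomic structure map at every prime.
\item Let $\Gamma\subset G\times S^1$ be finite and let $k\in\Z$. Then $k$ times the Dennis trace underlies a map of genuine $\Gamma$-spectra $\K_G(R)\to\ETHH(R)$ for all $R$ if and only if $\delta(\Gamma)$ divides $k$.
\item If $\Gamma\cap G\neq e$, there is a commutative $R$ for which the Dennis trace underlies no such map.
\end{enumerate}
\end{introthm}

Taking $\Gamma=G$ answers the question of \cite{CGK} in the negative for every nontrivial $G$; see also Remark \ref{rem:CGK}. The same argument shows that the twisted Dennis trace lifts to $\THH_{C_n}(R)^{C_m}$ for all $R$ if and only if $m$ is prime to $n$. Thus the restriction on primes in \cite[Proposition 6.1.5]{AGHKK} is necessary. We also prove that the traces of Theorems \ref{thmB} and \ref{thmC} are unique as transformations of functors on categories with group action.

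\subsection{Organization}
Section \ref{sec:background} collects what we need about spectral categories and equivariant algebraic $K$-theory. In Section \ref{sec:morita} we compute the geometric fixed points of equivariant Hochschild constructions and deduce Morita invariance. We construct the genuine trace in Section \ref{sec:trace}. In Section \ref{sec:sharp} we show that the results are optimal.

\subsection{Notation and Conventions}
Throughout, $G$ is a finite group, $g$ is a chosen generator of $C_n$, and $S^1=\R/\Z$. Algebraic $K$-theory is connective, and we use the spectral Mackey functor model of $\K_G$. Spectra are orthogonal spectra. A spectrum with an action of a compact Lie group $\Pi$ is regarded as a genuine $\Pi$-spectrum by passing to a complete universe. Cofibrancy refers to the stable model structure of \cite{MM}, in which the sphere $\bS$ is cofibrant. Ring spectra are replaced by cofibrant associative ones before a Hochschild construction is applied.

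Let $\cE$ be a family of finite subgroups of $\Pi$. A map is an \emph{$\cE$-equivalence} if it is an equivalence on derived $\Gamma$-fixed points for all $\Gamma\in\cE$. Equivalently, it is an equivalence on the geometric fixed points $\Phi^\Gamma$ for all $\Gamma\in\cE$. We write $\Sp^\Pi_\cE$ for the $\infty$-category obtained by inverting these maps, and $\Sp^\Pi_\Fin$ when $\cE$ consists of all finite subgroups. A map $X\to Y$ in $\Sp^\Pi_\cE$ is the same as a genuine $\Pi$-map $X\to F(E\cE_+,Y)$. It restricts to a map of genuine $\Gamma$-spectra $X\to Y$ for each $\Gamma\in\cE$.

\section{Background}\label{sec:background}

\subsection{Spectral categories}
An \emph{$\Sp^G$-category} is a small category enriched in orthogonal $G$-spectra; for $G=e$ this is a spectral category. We also use the more general notion of a \emph{spectral category with $G$-action}, in which $G$ may permute the objects. Composition is written from left to right, so that a ring spectrum is a category with one object and the representable functors $\A(-,a)$ are left modules.

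An $\Sp^G$-category is \emph{pointwise cofibrant} if its mapping spectra are cofibrant and its unit maps are cofibrations. Pointwise cofibrant replacements exist, with the same objects, and can be chosen functorially; see \cite[Proposition 6.3]{SS} and \cite[Section 2]{BM}. We assume this condition for the rest of the section.

Write $\Mod(\A)$ for the $\infty$-category of left $\A$-modules in $G$-spectra and $\odot$ for the two-sided bar construction. A functor $f\colon\A\to\B$ gives an adjunction $f_!\dashv f^*$ with $f_!M=\B\odot_\A M$. We also write $f^*$ for restriction of bimodules.

\begin{defn}
A functor $f$ is a \emph{Morita equivalence} if $f_!$ is an equivalence. A sequence $\A\xrightarrow{i}\B\xrightarrow{j}\C$ is \emph{exact} if $i_!$ and $j^*$ are fully faithful and the kernel of $j_!$ is the essential image of $i_!$.
\end{defn}

\begin{rem}\label{rem:bimod}
The functors $f_!$ and $f^*$ commute with colimits and with smashing by $G$-spectra, and the representable modules generate under these operations. Evaluating units and counits on representables therefore turns the definition into conditions on bimodules. Call $f$ \emph{fully faithful} if $\A\to f^*\B$ is an equivalence, and an \emph{epimorphism} if $\B\odot_\A\B\to\B$ is an equivalence. Then $f$ is a Morita equivalence if and only if it is a fully faithful epimorphism. A sequence is exact if and only if $i$ is fully faithful, $j$ is an epimorphism, the full subcategory $\mathsf Z\subset\C$ on the objects $ji(a)$ has contractible mapping spectra, and the square
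\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\B\odot_\A\B\ar[r]\ar[d]&\B\ar[d]\\
\B\odot_\A j^*\C\ar[r]&j^*\C
}}
\end{equation}
is homotopy cocartesian. When we say that an exact sequence goes to a cofiber sequence, the nullhomotopy is the one provided by $\mathsf Z$.
\end{rem}

For a spectral category $\A$, let $\Perf(\A)$ be the compact objects of $\Mod(\A)$. It belongs to the $\infty$-category $\Catp$ of small idempotent complete stable $\infty$-categories. If $G$ acts on $\A$, then $\Perf(\A)$ always means the perfect modules over the underlying spectral category, with the induced $G$-action. We use the following rectification theorem.

\begin{thm}\label{thm:rect}
For every small category $I$, the functor $\Perf$ exhibits $\Fun(I,\Catp)$ as the localization of the category of $I$-diagrams of pointwise cofibrant spectral categories at the objectwise Morita equivalences.
\end{thm}

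Indeed, $\Catp$ is a reflective localization of the homotopy theory of spectral categories by \cite[Theorem 4.23]{BGT}, and diagrams in the latter can be rectified by \cite[Proposition 1.3.4.25]{Lur}. These results apply to symmetric spectra, and they carry over along the monoidal Quillen equivalence with orthogonal spectra.

\subsection{Twisted cyclic bar constructions}
Let $\vp$ be an automorphism of a spectral category $\A$. Set
\[
B_q(\A;\vp)=\bigvee_{x_0,\dots,x_q}\A(\vp x_q,x_0)\wedge\A(x_0,x_1)\wedge\dots\wedge\A(x_{q-1},x_q).
\]
Let $t$ be the operator that moves the last factor to the front and applies $\vp$ to it. For $i<q$ the face $d_i$ composes at $x_i$, the last face is $d_q=d_0t$, and the degeneracies insert units. This defines a paracyclic spectrum with $t^{q+1}=\vp$, whose realization we denote by $\THH(\A;\vp)$. For a $C_n$-ring spectrum, $B_\bullet(R;g)$ is the twisted cyclic bar construction of \cite{ABGHLM,AGHKK}.

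The next lemma is standard; compare \cite{BM,HSS}. We include a proof in the form we need.

\begin{lem}\label{lem:classical}
Consider spectral categories with an automorphism, and functors that commute with the automorphisms. Then $\THH(-;\vp)$ takes Morita equivalences to equivalences and exact sequences to cofiber sequences.
\end{lem}

\begin{proof}
For an $\A$-bimodule $M$, let $T(\A;M)$ be the construction above with first factor $M(\vp x_q,x_0)$. For $f\colon\A\to\B$ and a $\B$-bimodule $M$, the Dennis--Morita--Waldhausen argument \cite[Proposition 6.2]{BM} gives an equivalence
\[
T(\A;f^*M)\simeq T(\B;\B\odot_\A M).
\]
The twist passes through the bar construction because $\vp$ is an automorphism commuting with $f$. The equivalence is natural in $M$ and $f$, so it identifies $T(\A;f^*M)\to T(\B;M)$ with the map induced by $\B\odot_\A M\to M$. Hence in the factorization
\[
\THH(\A;\vp)\to T(\A;f^*\B)\to\THH(\B;\vp)
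\]
the second map is an equivalence when $f$ is an epimorphism. The first is an equivalence when $f$ is fully faithful. This proves Morita invariance.

For an exact sequence, applying $T(\B;-)$ to \eqref{eq:square} gives a cocartesian square
\[
\xymatrix{
T(\A;i^*\B)\ar[r]\ar[d]&\THH(\B;\vp)\ar[d]\\
T(\A;i^*j^*\C)\ar[r]&T(\B;j^*\C).
}
\]
By the previous paragraph, the upper left corner is $\THH(\A;\vp)$, and the bottom row maps by equivalences to $*\simeq\THH(\mathsf Z;\vp)\to\THH(\C;\vp)$.
\end{proof}

By Theorem \ref{thm:rect}, each $s\in G$ thus gives a functor $\THH(-;s)\colon\Fun(BG,\Catp)\to\Sp$.

\subsection{Equivariant algebraic \texorpdfstring{$K$}{K}-theory}\label{subsec:K}
We keep track of transfers using parametrized category theory \cite{BDGNS,Nar}. A \emph{$G$-$\infty$-category} is a functor from the opposite of the orbit category $\mathcal O_G$ to $\infty$-categories. It has \emph{finite $G$-products} if its values have finite products preserved by restriction, and the restriction functors have right adjoints, called coinduction, that satisfy the double coset formula. Finite $G$-coproducts are dual. It is \emph{$G$-semiadditive} if it has both, its values are semiadditive, and the canonical maps from induction to coinduction are equivalences. A $G$-functor between $G$-semiadditive $G$-$\infty$-categories preserves finite $G$-products if and only if it preserves finite $G$-coproducts.

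For an orbit $X$, let $X/\!/G$ be the action groupoid. We need three examples.
\begin{itemize}
\item Let $\m\cM(X)=\Fun(X/\!/G,\Catp)$. Its value at $G/H$ is $\cM_H=\Fun(BH,\Catp)$. It is $G$-semiadditive because $\Catp$ is semiadditive.
\item Let $\m\Sp(X)$ be the localization of the category of $X/\!/G$-diagrams of orthogonal spectra at the maps that are genuine $G_x$-equivalences at each $x\in X$. Its value at $G/H$ is the $\infty$-category of genuine $H$-spectra.
\item Let $\m\Coef(G/H)=\Fun(\mathcal O_H^{\mathrm{op}},\Sp)$. Taking fixed points gives a $G$-functor $\m\Sp\to\m\Coef$.
\end{itemize}
Nardin identifies $\m\Sp$ with the $G$-commutative monoids in $\m\Coef$. By the universal property of $G$-commutative monoids, it follows that
\begin{equation}\label{eq:nardin}
\Fun_G^\times(\m\cM,\m\Sp)\to\Fun_G^\times(\m\cM,\m\Coef)
\end{equation}
is an equivalence, where $\Fun^\times_G$ denotes $G$-functors preserving finite $G$-products \cite[Sections 5--7 and Appendix A]{Nar}; see also \cite{CLL}. We use this theorem in the following form.

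\begin{prop}\label{prop:top}
Sending $T$ to $T(-)^G$ is an equivalence from $\Fun^\times_G(\m\cM,\m\Sp)$ to the $\infty$-category of functors $\cM_G\to\Sp$ that preserve finite products.
\end{prop}

\begin{proof}
By \eqref{eq:nardin} we may replace $\m\Sp$ with $\m\Coef$. Let $\mathcal X\to\mathcal O_G^{\mathrm{op}}$ be the cocartesian fibration classified by $\m\cM$. Since $\m\Coef$ is the cofree $G$-$\infty$-category on $\Sp$ \cite{BDGNS}, a $G$-functor $T\colon\m\cM\to\m\Coef$ is the same as a functor $\mathcal X\to\Sp$, namely $(G/H,\cC)\mapsto T(\cC)^H$.

The orbit $G/G$ is initial in $\mathcal O_G^{\mathrm{op}}$. The inclusion $\cM_G\subset\mathcal X$ is therefore fully faithful, with right adjoint $(G/H,\cC)\mapsto\Coind_H^G\cC$. So restriction to $\cM_G$ identifies $\Fun(\cM_G,\Sp)$ with the full subcategory of those $T$ for which all the maps $T(\Coind_H^G\cC)^G\to T(\cC)^H$ are equivalences. Every $T$ that preserves finite $G$-products is of this kind. Conversely, if $f\colon\cM_G\to\Sp$ preserves finite products, then the corresponding $T$ has $T(\cC)^H=f(\Coind_H^G\cC)$, and it preserves finite $G$-products by the double coset formula in $\m\cM$.
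\end{proof}

The $G$-functor corresponding to $f$ sends $\cC\in\cM_G$ to the spectral Mackey functor $X\mapsto f(\cC^X)$, with transfers supplied by semiadditivity. For $f(\cC)=\K(\cC^{hG})$ this is the equivariant algebraic $K$-theory of \cite{BGS}. We denote this $G$-functor by $\K_G$, so that
\[
\K_G(\cC)^H=\K(\cC^{hH}),\qquad \K_G(R)=\K_G(\Perf(R)).
\]

Finally, a functor $\Catp\to\Sp$ is an \emph{additive invariant} if it preserves filtered colimits and takes split exact sequences to cofiber sequences.

\begin{thm}[{\cite[Section 10]{BGT}}]\label{thm:BGT}
For an additive invariant $f$, evaluation on the class of $\bS$ is an equivalence $\Nat(\K,f)\simeq\Omega^\infty f(\Perf(\bS))$. The functor $\THH$ is an additive invariant, and the Dennis trace corresponds to $1\in\pi_0\THH(\bS)$.
\end{thm}

\section{Morita invariance of equivariant Hochschild theories}\label{sec:morita}

In this section we treat twisted $\THH$ and $\ETHH$ as two cases of one construction. We compute its geometric fixed points at every finite subgroup, and this reduces Morita invariance to Lemma \ref{lem:classical}.

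\subsection{Geometric fixed points}
Fix a central element $z\in G$, and let
\[
\Pi=(G\times\R)/\langle(z^{-1},1)\rangle.
\]
This is a compact Lie group with normal subgroup $G$ and quotient $S^1$. If $\A$ is a spectral category with $G$-action, then $G$ acts on the paracyclic spectrum $B_\bullet(\A;z)$ because $z$ is central. The realization has a commuting action of $\R$ in which $1$ acts by $t^{q+1}=z$ \cite[Section 1]{BHM}.

\begin{defn}
Let $\NP\A$ denote $\THH(\A;z)$ with the resulting action of $\Pi$. Let $\cF$ be the family of finite subgroups $\Gamma\subset\Pi$ with $\Gamma\cap G=e$.
\end{defn}

\begin{exmps}
Two choices of $z$ are of interest.
\begin{enumerate}
\item If $G=C_n$ and $z=g$, then $\Pi=\R/n\Z$ is a circle and $\NP R=\THH_{C_n}(R)$. The family $\cF$ consists of the subgroups $C_m$ with $m$ prime to $n$.
\item If $z=e$, then $\Pi=G\times S^1$ and $\NP R=\ETHH(R)$. The family $\cF$ consists of the subgroups $\langle(s^{-1},1/m)\rangle$ with $s\in G$ and $s^m=e$.
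\end{enumerate}
\end{exmps}

Let $\Gamma\subset\Pi$ be finite, and put $L=\Gamma\cap G$ and $m=[\Gamma:L]$. The image of $\Gamma$ in $S^1$ is generated by $1/m$, so we may choose $s\in G$ with $\gamma=[s^{-1},1/m]\in\Gamma$. Then $s$ normalizes $L$, and $\gamma^m=s^{-m}z$ lies in $L$. For a pointwise cofibrant $\Sp^G$-category $\A$, applying $\Phi^L$ to the mapping spectra gives a pointwise cofibrant spectral category $\Phi^L\A$ on which $s$ acts.

\begin{prop}\label{prop:geo}
Suppose that either
\begin{enumerate}
\item[(a)] $\A$ is a pointwise cofibrant $\Sp^G$-category, or
\item[(b)] $L=e$, and $\A$ is a pointwise cofibrant spectral category with an arbitrary $G$-action.
\end{enumerate}
Then there is an equivalence, natural in $\A$,
\[
\Phi^\Gamma\NP\A\simeq\THH(\Phi^L\A;s).
\]
In particular, $\Phi^\Gamma\NP\A\simeq\THH(\A;s)$ for $\Gamma\in\cF$.
\end{prop}

The proof follows the construction of the cyclotomic structure in \cite{ABGHLM,Mal}. For rings, the diagonal subgroup of $C_n\times S^1$ is treated in \cite{CGK} and subgroups of $G$ in \cite{CGKW}. A related formula for spectral categories with coefficients appears in \cite{CLMPZ}.

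\begin{proof}
We use the point-set geometric fixed points of \cite{MM}. For a cofibrant $L$-spectrum $X$, the diagonal is a natural symmetric monoidal isomorphism $\Phi^LX\cong\Phi^\Gamma N_L^\Gamma X$, and both sides compute the derived functors \cite[Appendix B]{HHR}, \cite[Section 2]{ABGHLM}. On a spectrum induced from a proper subgroup of $\Gamma$, both the point-set and the derived $\Phi^\Gamma$ vanish.

Let $Y_\bullet$ be the $m$-fold edgewise subdivision of $B_\bullet(\A;z)$, so that $Y_q=B_{m(q+1)-1}(\A;z)$. It has the same realization, and $1/m\in\R$ acts simplicially, by $t^{q+1}$ in degree $q$ \cite[Section 1]{BHM}. Thus $Y_\bullet$ is a simplicial $\Gamma$-spectrum. Its degeneracies are built from inclusions of wedge summands and indexed smash products of the unit cofibrations, so they are equivariant $h$-cofibrations. The realization is therefore a homotopy colimit, and it suffices to identify the simplicial spectrum $\Phi^\Gamma Y_\bullet$.

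The summands of $Y_q$ are indexed by lists of objects, which we cut into $m$ blocks $(b_1,\dots,b_m)$ of length $q+1$. In both cases (a) and (b) the group $L$ fixes every object, and
\[
\gamma(b_1,\dots,b_m)=(s^{-1}zb_m,\,s^{-1}b_1,\dots,s^{-1}b_{m-1}).
\]
Since $s^{-m}z\in L$, the lists fixed by $\Gamma$ are exactly those of the form $(s^{m-1}x,\dots,sx,x)$, where $x=(x_0,\dots,x_q)$ is arbitrary. In the summand of such a list, the final block of smash factors is the cofibrant $L$-spectrum
\[
X_x=\A(sx_q,x_0)\wedge\A(x_0,x_1)\wedge\dots\wedge\A(x_{q-1},x_q).
\]
The group $\Gamma$ permutes the blocks transitively with stabilizer $L$, so the summand is $N_L^\Gamma X_x$. The other summands form spectra induced from proper subgroups. The diagonals therefore give an isomorphism
\begin{equation}\label{eq:diag}
B_q(\Phi^L\A;s)\cong\bigvee_x\Phi^LX_x\cong\Phi^\Gamma Y_q,
\end{equation}
and the right side has the derived homotopy type.

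It remains to check that \eqref{eq:diag} is simplicial. The degeneracies and the faces $d_0,\dots,d_{q-1}$ of $Y_\bullet$ act block by block. On $N_L^\Gamma X_x$ they are the norms of the corresponding maps on $X_x$, so they commute with the diagonal by naturality. Since $d_q=d_0t$, we need only treat $t$. Write $N_L^\Gamma X_x$ as the smash product of the norms of the $q+1$ factors of $X_x$. The operator $t$ permutes these norms cyclically and shifts the blocks of the last one by one place. After this shift, the final block contains the $\gamma^{-1}$-translate of the last factor of $X_x$. The diagonals formed from a factor and from its translate differ by the action of $\gamma^{-1}$, which maps the one to the other by $s$. As the diagonal is symmetric monoidal, $t$ corresponds under \eqref{eq:diag} to moving the last factor to the front and applying $s$. This is the operator $t$ of $B_\bullet(\Phi^L\A;s)$.
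\end{proof}

\subsection{Morita invariance and localization}

\begin{thm}\label{thm:morita}
Let $z\in G$ be central, with $\Pi$ and $\cF$ as above.
\begin{enumerate}
\item On pointwise cofibrant $\Sp^G$-categories, the functor $\NP$ takes Morita equivalences to equivalences in $\Sp^\Pi_\Fin$ and exact sequences to cofiber sequences in $\Sp^\Pi_\Fin$.
\item On pointwise cofibrant spectral categories with $G$-action, $\NP$ descends along $\Perf$ to a functor
\[
\NP\colon\Fun(BG,\Catp)\to\Sp^\Pi_\cF
\]
that takes exact sequences to cofiber sequences.
\end{enumerate}
\end{thm}

\begin{proof}
Both statements can be checked on geometric fixed points. For (1), the functor $\Phi^L$ preserves homotopy colimits and smash products of cofibrant spectra, hence bar constructions. It therefore preserves each of the conditions in Remark \ref{rem:bimod}, and so it preserves Morita equivalences and exact sequences. Now apply Proposition \ref{prop:geo}(a) and Lemma \ref{lem:classical}.

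For (2), Proposition \ref{prop:geo}(b) and Lemma \ref{lem:classical} show that an equivariant functor that is an underlying Morita equivalence induces an $\cF$-equivalence. So $\NP$ descends, by Theorem \ref{thm:rect} with $I=BG$. An exact sequence can be rectified using $I=BG\times[2]$, and the same two results show that it goes to a cofiber sequence.
\end{proof}

For $z=e$, part (1) overlaps with the Morita invariance and additivity theorems of \cite{CGK}. It is part (2) that we need for the trace.

As in \cite{AGHKK}, two $G$-ring spectra are \emph{Morita equivalent} if there is a bimodule between them, in $G$-spectra, that is invertible for the derived smash product.

\begin{cor}\label{cor:rings}
Let $R$ and $S$ be $G$-ring spectra. If they are Morita equivalent, then $\NP R\simeq\NP S$ in $\Sp^\Pi_\Fin$. If $\Perf(R)\simeq\Perf(S)$ in $\Fun(BG,\Catp)$, then $\NP R\simeq\NP S$ in $\Sp^\Pi_\cF$.
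\end{cor}

\begin{proof}
The second statement is immediate from Theorem \ref{thm:morita}(2). For the first, take $R$ and $S$ to be bifibrant, and let $M$ be a bifibrant invertible $(S,R)$-bimodule. Let $\B$ be the full $\Sp^G$-category of left $S$-modules on the two objects $S$ and $M$. Right multiplication gives functors $S\to\B\leftarrow R$.

The functor $M\wedge_R-$ is an equivalence $\Mod(R)\to\Mod(S)$ that commutes with smashing by $G$-spectra and sends $R$ to $M$. Hence both functors to $\B$ are fully faithful. For the same reason, $M$ lies in the thick subcategory generated by the modules $G/H_+\wedge S$, and $S$ lies in the one generated by the modules $G/H_+\wedge M$. The same relations then hold between the two representable $\B$-modules, so both functors are Morita equivalences. They lift to a pointwise cofibrant replacement of $\B$, and Theorem \ref{thm:morita}(1) applies.
\end{proof}

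\subsection{Factorization homology of the rotating circle}
Let $G=C_n$, and let $\Delta\subset C_n\times S^1$ be generated by $(g^{-1},1/n)$. This subgroup lies in $\cF$, and we identify it with $C_n$ by the first projection. Proposition \ref{prop:geo} gives $\Phi^\Delta\ETHH(R)\simeq\THH_{C_n}(R)$. We orient the rotation in $S^1_{\mathrm{rot}}$ to match, so that $\Phi^{C_n}\rot R\simeq\THH_{C_n}(R)$ as in \cite[Proposition 7.2.2]{Hor}. The opposite orientation amounts to replacing $g$ by $g^{-1}$. The following comparison was anticipated in \cite[Section 6.2]{AGHKK}.

\begin{prop}\label{prop:horev}
For a $C_n$-ring spectrum $R$, there is a natural equivalence of genuine $C_n$-spectra $\rot R\simeq\res_\Delta\ETHH(R)$.
\end{prop}

\begin{proof}
Cover the circle by two free orbits of arcs, overlapping in two free orbits of smaller arcs. As in the proof of \cite[Proposition 7.2.2]{Hor}, excision expresses $\rot R$ as the two-sided bar construction for this cover. Its $q$-simplices are the smash product of copies of $R$ indexed by $n(2q+2)$ arcs around the circle: one for each of the $2n$ large arcs, and $q$ for each of the $2n$ overlaps. The group $C_n$ rotates the arcs and acts on each factor. The face maps multiply adjacent factors in all the overlaps at once, and consecutive overlaps are read in opposite directions.

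Let $Y_\bullet$ be the $n$-fold edgewise subdivision of $B_\bullet(R;e)$, with its simplicial action of $\Delta$. The simplicial $C_n$-spectrum just described is $[q]\mapsto Y([q]*[q]^{\mathrm{op}})$, which is Segal's subdivision of $Y_\bullet$. Its realization is naturally, and hence equivariantly, isomorphic to $|Y_\bullet|=\res_\Delta\ETHH(R)$.
\end{proof}

\section{Genuine Dennis traces}\label{sec:trace}

In this section we construct the trace of Theorem \ref{thmC} and deduce the conjecture of \cite{AGHKK}. We first build the trace on $G$-fixed points, and then use Proposition \ref{prop:top} to make it compatible with transfers. The idea of obtaining traces from a universal property of $K$-theory is due to Blumberg, Gepner, and Tabuada \cite{BGT}; an equivariant form of it is used in \cite{HR}.

\subsection{The trace on fixed points}
The functor $\triv\colon\Catp\to\cM_G$ that assigns the trivial action is left adjoint to $(-)^{hG}$. Let $\varepsilon\colon\triv(\cC^{hG})\to\cC$ be the counit. We give $\Perf(\bS)$ the trivial action, so that the sphere defines a point $[\bS]$ of $\Omega^\infty\K(\Perf(\bS)^{hG})$.

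\begin{defn}
For $s\in G$ and $\cC\in\cM_G$, let $\tr_s$ be the composite
\[
\K(\cC^{hG})\to\THH(\cC^{hG})=\THH(\triv(\cC^{hG});s)\xrightarrow{\varepsilon}\THH(\cC;s),
\]
where the first map is the Dennis trace.
\end{defn}

\begin{lem}\label{lem:agree}
For $G=C_n$ and $\cC=\Perf(R)$, the map $\tr_g$ is the twisted Dennis trace of \cite[Theorem 6.1.1 and Corollary 6.2.1]{AGHKK}.
\end{lem}

\begin{proof}
The twisted Dennis trace sends a module $P$ with semilinear action to the twisted endomorphism $g\colon P\to{}^gP$. It then applies the trace from the $K$-theory of twisted endomorphisms to $\THH$ with coefficients \cite{DM,CLMPZ}. The latter trace is natural in pairs consisting of a category and an automorphism. For the identity automorphism, it restricts along $P\mapsto\mathrm{id}_P$ to the Dennis trace. Now $\varepsilon$ is a map of pairs $(\cC^{hG},\mathrm{id})\to(\cC,g)$ that takes $\mathrm{id}_P$ to $g\colon P\to{}^gP$, so the claim follows from naturality.
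\end{proof}

\begin{lem}\label{lem:corep}
Let $f\colon\cM_G\to\Sp$ be a functor such that $f\circ\triv$ is a limit of additive invariants. Then evaluation on $[\bS]$ is an equivalence
\[
\Nat\big(\K((-)^{hG}),f\big)\simeq\Omega^\infty f(\Perf(\bS)).
\]
The hypothesis holds for $\THH(-;s)$, for $(\NP-)^\Gamma$ with $\Gamma\in\cF$, and for $F(E\cF_+,\NP-)^\Pi$.
\end{lem}

\begin{proof}
The adjunction $\triv\dashv(-)^{hG}$ identifies the left side with $\Nat(\K,f\circ\triv)$. The conclusion of Theorem \ref{thm:BGT} is preserved by limits of functors, which gives the first claim.

We have $\THH(\triv\cD;s)=\THH(\cD)$. For $\Gamma\in\cF$, consider the functor $\cD\mapsto\res_\Gamma\NP(\triv\cD)$ to genuine $\Gamma$-spectra. By Proposition \ref{prop:geo}, its geometric fixed points at each subgroup are $\THH(\cD)$. Geometric fixed points preserve colimits and jointly detect equivalences, so this functor preserves filtered colimits and takes split exact sequences to cofiber sequences. Since $(-)^\Gamma$ preserves colimits, $\NP(\triv-)^\Gamma$ is additive. Finally, $F(E\cF_+,Y)^\Pi$ is the limit of the spectra $Y^\Gamma$ over the orbits $\Pi/\Gamma$ with $\Gamma\in\cF$.
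\end{proof}

\begin{cor}\label{cor:fixed}
The map $\tr_z\colon\K(\cC^{hG})\to\THH(\cC;z)$ lifts naturally to $F(E\cF_+,\NP\cC)^\Pi$. In particular, it lifts to $(\NP\cC)^{h\Pi}$ and to $(\NP\cC)^\Gamma$ for every $\Gamma\in\cF$.
\end{cor}

\begin{proof}
The $\Pi$-spectrum $\NP\bS$ is the sphere. By Lemma \ref{lem:corep}, the unit of $F(E\cF_+,\bS)^\Pi$ determines a natural transformation. Its composite to $\THH(-;z)$ sends $[\bS]$ to $1$, as does $\tr_z$. The two agree by the same lemma.
\end{proof}

\subsection{The equivariant trace}
For the rest of this section let $z=e$, and write $\ETHH$ for $\NP$. We use the letter $\cF$ also for the corresponding family in $H\times S^1$, for each $H\subset G$.

For an orbit $X$, consider $X/\!/G$-diagrams of orthogonal spectra with $S^1$-action. Let $\m\cN(X)$ be their localization at the maps that are $\cF$-equivalences of $(G_x\times S^1)$-spectra at each $x\in X$. This is a $G$-$\infty$-category whose value at $G/H$ is $\Sp_\cF^{H\times S^1}$. Induction and coinduction are given by finite indexed wedges and products. By the Wirthm\"uller isomorphism for subgroups of finite index and the double coset formula, these preserve $\cF$-equivalences and the map from the first to the second is an equivalence. So $\m\cN$ is $G$-semiadditive.

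\begin{lem}\label{lem:Gfunctor}
The construction $\ETHH$ defines a $G$-functor $\m\cM\to\m\cN$ that preserves finite $G$-products.
\end{lem}

\begin{proof}
The untwisted cyclic bar construction is a functor from pointwise cofibrant spectral categories to orthogonal spectra with $S^1$-action. Composing with it gives a functor on $X/\!/G$-diagrams, strictly natural in $X$. By Theorem \ref{thm:morita}(2), applied to each stabilizer, it takes objectwise Morita equivalences to equivalences in $\m\cN(X)$. By Theorem \ref{thm:rect} it descends to a $G$-functor $\m\cM\to\m\cN$.

The coproduct of spectral categories is the disjoint union, with trivial mapping spectra between different components. Induction of diagrams is the corresponding indexed disjoint union. Both preserve pointwise cofibrancy and Morita equivalences, as do their right adjoints, so they model the finite $G$-coproducts of $\m\cM$. In the cyclic bar construction of a disjoint union, a summand is a point unless all of its objects lie in one component. Hence the canonical map from the indexed wedge of the cyclic bar constructions to the cyclic bar construction of the indexed union is an isomorphism. So $\ETHH$ preserves finite $G$-coproducts, and by semiadditivity it preserves finite $G$-products.
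\end{proof}

Giving a cofibrant equivariant spectrum the trivial $S^1$-action defines the inflation $G$-functor $\infl\colon\m\Sp\to\m\cN$. Call a transformation of $G$-functors $\infl\K_G\to\ETHH$ \emph{unital} if it is equipped with a homotopy from
\[
\bS=\infl\bS\xrightarrow{[\bS]}\infl\K_G(\bS)\to\ETHH(\bS)=\bS
\]
to the identity.

\begin{thm}\label{thm:trace}
The space of unital transformations of $G$-functors
\[
\Tr\colon\infl\K_G\to\ETHH
\]
is contractible. In particular, there is a natural map $\infl\K_G(\cC)\to\ETHH(\cC)$ in $\Sp^{G\times S^1}_\cF$. If $\Gamma=\langle(s^{-1},1/m)\rangle\in\cF$ and $H=\langle s\rangle$, then the composite
\begin{equation}\label{eq:char}
\K(\cC^{hH})\to(\infl\K_G(\cC))^\Gamma\xrightarrow{\Tr}\ETHH(\cC)^\Gamma\to\Phi^\Gamma\ETHH(\cC)\simeq\THH(\cC;s)
\end{equation}
is the map $\tr_s$ for the group $H$. The underlying map of $\Tr$ is the Dennis trace.
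\end{thm}

\begin{proof}
At the orbit $G/H$, inflation has the right adjoint $U(Y)=F(E\cF_+,Y)^{S^1}$, a genuine $H$-spectrum. Inflation commutes with induction. Indeed, the comparison map is a transformation of colimit-preserving functors, and it is an equivalence on the suspension spectra of orbits. Passing to right adjoints, $U$ commutes with restriction. The functors $U$ therefore assemble to a $G$-functor $\m\cN\to\m\Sp$ right adjoint to $\infl$. As a right adjoint, it preserves finite $G$-products.

By Lemma \ref{lem:Gfunctor}, the composite $U\circ\ETHH$ lies in $\Fun_G^\times(\m\cM,\m\Sp)$. Using the adjunction, Proposition \ref{prop:top}, and Lemma \ref{lem:corep} in turn, we obtain
\begin{align*}
\Nat_G(\infl\K_G,\ETHH)&\simeq\Nat_G(\K_G,U\circ\ETHH)\\
&\simeq\Nat\big(\K((-)^{hG}),F(E\cF_+,\ETHH(-))^{G\times S^1}\big)\\
&\simeq\Omega^\infty F(E\cF_+,\bS)^{G\times S^1}.
\end{align*}
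The last space is the space of self-maps of $\bS$ in $\Sp_\cF^{G\times S^1}$, and the equivalence is evaluation on $[\bS]$. The unital transformations form its homotopy fiber over the identity, which is contractible.

Since $\Tr$ is a transformation of $G$-functors and $\Gamma\subset H\times S^1$, the composite \eqref{eq:char} is defined and natural for $\cC\in\cM_H$. It sends $[\bS]$ to $1\in\pi_0\THH(\bS)$ by unitality. So does $\tr_s$, and the two agree by Lemma \ref{lem:corep} for the group $H$. The last statement is the case $\Gamma=e$.
\end{proof}

We can now prove the conjecture. In view of Proposition \ref{prop:horev}, we write $\rot\cC=\res_\Delta\ETHH(\cC)$ for any $\cC\in\cM_{C_n}$. We give the subgroup $C_d\subset C_n$ the generator $g^{n/d}$.

\begin{cor}\label{cor:conj}
For every $C_n$-ring spectrum $R$ there is a natural map of genuine $C_n$-spectra $\K_{C_n}(R)\to\rot R$ such that, for each $d$ dividing $n$, the composite
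\[
\K_{C_n}(R)^{C_d}\to\Big(\rot R\Big)^{C_d}\to\Phi^{C_d}\rot R\simeq\THH_{C_d}(R)
\]
is the twisted Dennis trace. Up to homotopy, exactly one transformation of $C_n$-functors $\K_{C_n}\to\rot$ on $\m\cM$ has this property.
\end{cor}

\begin{proof}
Since $\Delta\in\cF$, the map $\Tr$ restricts to a map of genuine $\Delta$-spectra. The projection $\Delta\to C_n$ is an isomorphism, so the source is $\K_{C_n}(R)$. The target is $\rot R$ by Proposition \ref{prop:horev}. The subgroup of $\Delta$ of order $d$ is generated by $(g^{-n/d},1/d)$, and Theorem \ref{thm:trace} and Lemma \ref{lem:agree} identify the composite.

For uniqueness, we first note that $\res_\Delta$ is a $C_n$-functor $\m\cN\to\m\Sp$. It modifies an $X/\!/C_n$-diagram by letting each arrow labelled $g^k$ act additionally by $-k/n\in S^1$, and then forgets the circle action. Both steps commute with restriction and coinduction. Hence $\rot$ lies in $\Fun^\times_{C_n}(\m\cM,\m\Sp)$. By Proposition \ref{prop:top} and Lemma \ref{lem:corep}, evaluation on $[\bS]$ identifies the homotopy classes of transformations $\K_{C_n}\to\rot$ with the Burnside ring $\pi_0^{C_n}\bS$. For $R=\bS$, the stated property says that the corresponding element has degree $1$ on the geometric fixed points of every subgroup. These degrees determine an element of the Burnside ring, so the element is $1$.
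\end{proof}

\subsection{Compatibility with the cyclotomic structure}
The uniqueness in Theorem \ref{thm:trace} forces $\Tr$ to respect the cyclotomic structure maps. To make this precise we use a variant of Schwede's model for geometric fixed points \cite{Sch}.

Fix $r\geq1$, and let $W=\R\oplus\mathbb C(1)\oplus\dots\oplus\mathbb C(r-1)$, where $\mathbb C(k)$ is the representation of $S^1$ of weight $k$. Thus $W^{C_r}=\R$. For an orthogonal spectrum $Y$ with $S^1$-action, define an orthogonal spectrum $\Psi_rY$ by
\[
(\Psi_rY)(V)=Y(V\otimes W)^{C_r},
\]
with $S^1$ acting through $S^1\cong S^1/C_r$.

Suppose that $H$ also acts on $Y$, and let $\Gamma\subset H\times S^1$ lie in $\cF$. Its preimage $\widetilde\Gamma$ under the $r$-fold cover of the circle again lies in $\cF$. As $V$ ranges over the representations of $\Gamma$, the representations $V\otimes W$ are cofinal among those of $\widetilde\Gamma$. This is because $\R[\Gamma]\otimes W$ is induced from $W|_{C_r}$, which contains the regular representation of $C_r$. Moreover $(V\otimes W)^{\widetilde\Gamma}=V^\Gamma$. It follows that $\pi_*\Phi^\Gamma\Psi_rY\cong\pi_*\Phi^{\widetilde\Gamma}Y$. So $\Psi_r$ defines a $G$-functor $\m\cN\to\m\cN$, which models the $C_r$-geometric fixed points.

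There is a tautological map from $\Psi_rY$ to the point-set geometric fixed points $\Phi^{C_r}Y$. For a pointwise cofibrant spectral category $\A$, the diagonal is a natural $S^1$-isomorphism $\THH(\A)\cong\Phi^{C_r}\THH(\A)$ \cite{ABGHLM,Mal}. By naturality in $\A$, these combine to a transformation of $G$-functors
\[
c_r\colon\Psi_r\ETHH\to\ETHH,
\]
the \emph{cyclotomic structure map}. The inclusion $\R\subset W$ gives a transformation $u_r\colon\infl\to\Psi_r\infl$.

\begin{prop}\label{prop:cyc}
For every $r\geq1$ there is a canonical homotopy $c_r\circ\Psi_r(\Tr)\circ u_r\simeq\Tr$.
\end{prop}

\begin{proof}
On the sphere spectrum, $c_r\circ u_r$ is the identity, since $(S^{V\otimes W})^{C_r}=S^V$. Naturality of $u_r$ with respect to $[\bS]\colon\bS\to\K_G(\bS)$ then shows that the left side is unital. Now apply Theorem \ref{thm:trace}.
\end{proof}

\begin{rem}
For $Y=\ETHH(\cC)$, the composite $\infl UY\to\Psi_r\infl UY\to\Psi_rY\to Y$ is adjoint to a self-map of the genuine $G$-spectrum $UY$. This is the analogue of the restriction map in the definition of topological cyclic homology. Proposition \ref{prop:cyc} lifts $\K_G(\cC)\to UY$ to the homotopy equalizer of this map and the identity. There is no condition relating $r$ to the order of $G$.
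\end{rem}

\section{Obstructions at the remaining subgroups}\label{sec:sharp}

In this section we show that the family $\cF$ cannot be enlarged in Theorem \ref{thm:morita}(2), Corollary \ref{cor:fixed}, or Theorem \ref{thm:trace}. The central element $z$ is again arbitrary.

\subsection{Multiples of the trace}
For a finite subgroup $\Gamma\subset\Pi$, put
\[
\delta(\Gamma)=\gcd\{[\Gamma:\Gamma']\mid\Gamma'\subset\Gamma,\ \Gamma'\in\cF\}.
\]
The normal subgroup $\Gamma\cap G$ acts freely on each such $\Gamma/\Gamma'$, so its order divides $\delta(\Gamma)$. Hence $\delta(\Gamma)=1$ if and only if $\Gamma\in\cF$.

The obstruction is visible in one example. Let $A=\End_\Z(\Z[G])$, with $G$ acting by conjugation through the left regular representation. Let $R_0$ be a cofibrant model for the Eilenberg--MacLane ring spectrum of the Green functor $G/H\mapsto A^H$.

\begin{lem}\label{lem:matrix}
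There is an equivalence $\Perf(R_0)\simeq\triv\Perf(\Z)$ in $\cM_G$. The group $\pi_0\NP R_0$ is infinite cyclic, and $\tr_z$ is surjective on $\pi_0$. For every finite $\Gamma\subset\Pi$, the image of the restriction
\[
\pi_0^\Gamma\NP R_0\to\pi_0\NP R_0\cong\Z
\]
is contained in $\delta(\Gamma)\Z$.
\end{lem}

\begin{proof}
The left $A$-module $P=\Z[G]$ is a finitely generated projective generator with endomorphism ring $\Z$, and left translation is a semilinear $G$-action on it. So $P\otimes_\Z-$ is an equivariant equivalence $\triv\Perf(\Z)\to\Perf(R_0)$. By Theorem \ref{thm:morita}(2), it identifies $\pi_0\NP R_0$ with $\pi_0\THH(\Z)=\Z$, on which $\Pi$ acts trivially. By naturality, $\tr_z[P]=1$.

The matrix units are a basis of $A$ that $G$ permutes freely. Hence $R_0\simeq G_+\wedge H(\Z^{|G|})$ as a $G$-spectrum, and $\Phi^LR_0$ is contractible for $L\neq e$. By Proposition \ref{prop:geo}(a), the geometric fixed points of $\NP R_0$ at a finite subgroup are contractible if the subgroup is not in $\cF$, and connective if it is. Therefore $\NP R_0$ is a connective $\Gamma$-spectrum, and $E\cF_+\wedge\NP R_0\to\NP R_0$ is a $\Gamma$-equivalence. By connectivity, the $0$-skeleton of the $\Gamma$-space $E\cF$ already accounts for all of $\pi_0^\Gamma$. In other words, $\pi_0^\Gamma\NP R_0$ is generated by transfers from subgroups $\Gamma'\subset\Gamma$ in $\cF$. Since $\Gamma$ acts trivially on $\pi_0$, such a transfer restricts to a multiple of $[\Gamma:\Gamma']$.
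\end{proof}

\begin{thm}\label{thm:sharp}
Let $\Gamma\subset\Pi$ be finite and let $k\in\Z$. The following are equivalent.
\begin{enumerate}
\item The integer $\delta(\Gamma)$ divides $k$.
\item For every $G$-ring spectrum $R$, the map $k\cdot\tr_z\colon\K_G(R)^G\to\THH(R;z)$ lifts up to homotopy to $(\NP R)^\Gamma$.
\end{enumerate}
When $z=e$, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] For every $G$-ring spectrum $R$, there is a map of genuine $\Gamma$-spectra $\infl\K_G(R)\to\ETHH(R)$ whose underlying map is homotopic to $k$ times the Dennis trace.
\end{enumerate}
\end{thm}

\begin{proof}
The integers $k$ satisfying (2) form a subgroup of $\Z$, and likewise for (3). Let $\Gamma'\subset\Gamma$ lie in $\cF$. By Corollary \ref{cor:fixed}, $\tr_z$ lifts to $(\NP R)^{\Gamma'}$. Composing with the transfer to $(\NP R)^\Gamma$ gives a lift of $\sum_{\gamma\in\Gamma/\Gamma'}\gamma\circ\tr_z$. Each term is homotopic to $\tr_z$, because $\tr_z$ lifts to the homotopy fixed points of $\Pi$. So (2) holds for $k=[\Gamma:\Gamma']$, and (1) implies (2).

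For $z=e$, apply the same argument to the Mackey functor of equivariant homotopy classes of maps $\infl\K_G(R)\to\ETHH(R)$. By Theorem \ref{thm:trace}, the Dennis trace is restricted from $\Gamma'$ and is invariant under conjugation by $G\times S^1$. Transferring to $\Gamma$ shows that (3) holds for $k=[\Gamma:\Gamma']$. So (1) implies (3).

Given a map as in (3), take $\Gamma$-fixed points and precompose with $\K_G(R)^G\to(\infl\K_G(R))^\Gamma$. The result lifts $k$ times the composite $\K_G(R)^G\to\K(R)\to\THH(R)$, and this composite is $\tr_e$ by naturality of the Dennis trace. So (3) implies (2).

Finally, (2) implies (1) by Lemma \ref{lem:matrix}, on taking $R=R_0$ and applying $\pi_0$.
\end{proof}

\begin{cor}
Let $m'$ be the largest divisor of $m$ all of whose prime factors divide $n$. Then $k$ times the twisted Dennis trace lifts to $\THH_{C_n}(R)^{C_m}$ for every $C_n$-ring spectrum $R$ if and only if $m'$ divides $k$. In particular, if a prime $p$ divides $n$, then no nonzero multiple of the trace lifts to the $C_{p^i}$-fixed points for all $i$ and all $R$.
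\end{cor}

\begin{proof}
Take $G=C_n$ and $z=g$. The subgroups of $C_m$ that lie in $\cF$ are those contained in $C_{m/m'}$, so $\delta(C_m)=m'$.
\end{proof}

\begin{cor}\label{cor:moritasharp}
The categories $\Perf(R_0)$ and $\Perf(H\m\Z)$ are equivalent in $\Fun(BG,\Catp)$, where $\m\Z$ is the constant Green functor. If $\Gamma\subset\Pi$ is finite and not in $\cF$, then $\NP R_0$ and $\NP H\m\Z$ are not equivalent as genuine $\Gamma$-spectra.
\end{cor}

\begin{proof}
The first statement is part of Lemma \ref{lem:matrix}. The restriction $\pi_0^\Gamma\to\pi_0\cong\Z$ is surjective for $\NP H\m\Z$, because the generator comes from $\NP\bS=\bS$. For $\NP R_0$ it is not surjective, since $\delta(\Gamma)>1$.
\end{proof}

\subsection{Commutative ring spectra}
The example above is a matrix ring, so one might hope that commutativity removes the obstruction. It does not, although we now have to look in degree $1$. The Tambara functor we use resembles those built from the Frobenius in \cite{Wis}.

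\begin{prop}\label{prop:comm}
If $\Gamma\subset\Pi$ is finite and not in $\cF$, there is a commutative $G$-ring spectrum $R$ for which $\tr_z$ does not lift to $(\NP R)^\Gamma$. For $z=e$, no map of genuine $\Gamma$-spectra $\infl\K_G(R)\to\ETHH(R)$ refines the Dennis trace.
\end{prop}

\begin{proof}
Choose a subgroup $L\subset\Gamma\cap G$ of prime order $p$. Let $A=\F_p[y^{\pm1}]$ with trivial $G$-action. In the constant Tambara functor on $A$, the transfer and the norm along an inclusion of index $i$ are $a\mapsto ia$ and $a\mapsto a^i$. Writing $|H|_p$ for the $p$-part of $|H|$, set
\[
\m A(G/H)=\F_p[y^{\pm|H|_p}]\subset A.
\]
These subrings are closed under restrictions and norms. They are closed under transfers, since a transfer of index divisible by $p$ is zero and any other has the same source and target. So $\m A$ is a Tambara functor. By \cite{Ull}, the Eilenberg--MacLane spectrum of a Tambara functor is a commutative $G$-ring spectrum. Let $R=H\m A$.

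Consider the skeletal spectral sequence of the simplicial $L$-spectrum $B_\bullet(R;z)$. Since $R$ is connective and $\m\pi_1R=0$, it identifies the Mackey functor $\m\pi_1\NP R$ with the first homology of $[q]\mapsto\m A^{\Box(q+1)}$. At the trivial subgroup this is $\Omega^1_{A/\F_p}$, with $a\otimes b$ representing $a\,db$. The group $(\m A\mathbin{\Box}\m A)(L/L)$ is generated by transfers from $A\otimes A$ and by products $a\otimes b$ with $a,b\in\F_p[y^{\pm p}]$. A transfer restricts to a multiple of $p$, and a product restricts to $a\,db=0$. Hence
\[
\pi_1^L\NP R\to\pi_1\NP R=\Omega^1_{A/\F_p}
\]
is zero, and so is the restriction from $\pi_1^\Gamma$, which factors through it.

On the other hand, multiplication by $y$ is an automorphism of the module $A$ with its trivial action, so it defines a class in $\pi_1\K_G(R)^G$. As $G$ acts trivially on $\Perf(R)=\Perf(A)$, the map $\tr_z$ forgets the action and applies the ordinary Dennis trace. It sends this class to $\pm y^{-1}dy\neq0$. So $\tr_z$ does not lift. The second statement follows as in the proof of Theorem \ref{thm:sharp}.
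\end{proof}

\begin{rem}\label{rem:CGK}
For $z=e$ and $\Gamma=G$, both examples rule out any map $\K(\Perf(R)^{hG})\to\ETHH(R)^G$ that covers the Dennis trace. Compatibility with transfers plays no part in this. They therefore also rule out a refinement of the Dennis trace in the homotopy category of $G$-spectra indexed on a trivial universe, when equivalences are detected on all fixed points and the source has $G$-fixed points $\K(\Perf(R)^{hG})$. Consequently \cite[Theorem 1.3]{CGK} cannot hold under that reading. There is no conflict with its Borel equivariant form, or with the existence of fixed point maps that are not required to cover the Dennis trace. None of our arguments uses that theorem.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGHKK} K. Adamyk, T. Gerhardt, K. Hess, I. Klang, and H. J. Kong, \emph{A shadow perspective on equivariant Hochschild homologies}, arXiv:2111.04152.

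\bibitem{ABGHLM} V. Angeltveit, A. J. Blumberg, T. Gerhardt, M. A. Hill, T. Lawson, and M. A. Mandell, \emph{Topological cyclic homology via the norm}, Doc. Math. 23 (2018).

\bibitem{BDGNS} C. Barwick, E. Dotto, S. Glasman, D. Nardin, and J. Shah, \emph{Parametrized higher category theory and higher algebra: Expos\'e I}, arXiv:1608.03657.

\bibitem{BGS} C. Barwick, S. Glasman, and J. Shah, \emph{Spectral Mackey functors and equivariant algebraic $K$-theory, II}, Tunis. J. Math. 2 (2020).

\bibitem{BGT} A. J. Blumberg, D. Gepner, and G. Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013).

\bibitem{BM} A. J. Blumberg and M. A. Mandell, \emph{Localization theorems in topological Hochschild homology and topological cyclic homology}, Geom. Topol. 16 (2012).

\bibitem{BHM} M. B\"okstedt, W. C. Hsiang, and I. Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. 111 (1993).

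\bibitem{CLMPZ} J. A. Campbell, J. A. Lind, C. Malkiewich, K. Ponto, and I. Zakharevich, \emph{$K$-theory of endomorphisms, the TR-trace, and zeta functions}, arXiv:2005.04334.

\bibitem{CGK} D. Chan, T. Gerhardt, and I. Klang, \emph{Trace methods for equivariant algebraic $K$-theory}, arXiv:2505.11327.

\bibitem{CGKW} D. Chan, M. Gotliboym, I. Klang, and N. Wisdom, \emph{Computations in equivariant topological Hochschild homology}, arXiv:2608.11376.

\bibitem{CLL} B. Cnossen, T. Lenz, and S. Linskens, \emph{Parametrized (higher) semiadditivity and the universality of spans}, arXiv:2403.07676.

\bibitem{DM} B. I. Dundas and R. McCarthy, \emph{Stable $K$-theory and topological Hochschild homology}, Ann. of Math. 140 (1994).

\bibitem{HHR} M. A. Hill, M. J. Hopkins, and D. C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016).

\bibitem{HR} K. Hilman and M. Ramzi, \emph{Equivariant localizing motives and multiplicative norms on algebraic $K$-theory}, arXiv:2603.15873.

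\bibitem{Hor} A. Horev, \emph{Genuine equivariant factorization homology}, arXiv:1910.07226.

\bibitem{HSS} M. Hoyois, S. Scherotzke, and N. Sibilla, \emph{Higher traces, noncommutative motives, and the categorified Chern character}, Adv. Math. 309 (2017).

\bibitem{Lur} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Mal} C. Malkiewich, \emph{Cyclotomic structure in the topological Hochschild homology of $DX$}, Algebr. Geom. Topol. 17 (2017).

\bibitem{MalM} C. Malkiewich and M. Merling, \emph{Equivariant $A$-theory}, Doc. Math. 24 (2019).

\bibitem{MM} M. A. Mandell and J. P. May, \emph{Equivariant orthogonal spectra and $S$-modules}, Mem. Amer. Math. Soc. 159 (2002).

\bibitem{Mer} M. Merling, \emph{Equivariant algebraic $K$-theory of $G$-rings}, Math. Z. 285 (2017).

\bibitem{Nar} D. Nardin, \emph{Parametrized higher category theory and higher algebra: Expos\'e IV -- Stability with respect to an orbital $\infty$-category}, arXiv:1608.07704.

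\bibitem{Sch} S. Schwede, \emph{Lectures on equivariant stable homotopy theory}, lecture notes.

\bibitem{SS} S. Schwede and B. Shipley, \emph{Equivalences of monoidal model categories}, Algebr. Geom. Topol. 3 (2003).

\bibitem{Sun} Z. Sun, \emph{Twisted bicategorical shadows and traces}, arXiv:2609.04660.

\bibitem{Ull} J. Ullman, \emph{Tambara functors and commutative ring spectra}, arXiv:1304.4912.

\bibitem{Wis} N. Wisdom, \emph{A classification of $C_{p^n}$-Tambara fields}, preprint, 2024.

\end{thebibliography}

\end{document}
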